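\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\uR}{\underline{R}}
\newcommand{\uM}{\underline{M}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\piG}{\underline{\pi}_{\Gamma}}
\newcommand{\piD}{\underline{\pi}_{\Delta}}
\newcommand{\cell}[1]{\langle #1 \rangle}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Post}{Post}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sph}{Sph}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
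\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\title{Graded Tambara Functors and Commutative Ring Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group $G$, Ullman showed that any Tambara functor can be prescribed as $\upi_0$ of a commutative ring $G$-spectrum. We show that one can simultaneously prescribe the groups $\pi^H_{k\rho_H}$ for all subgroups $H$ and all integers $k$, along with their products, restrictions, transfers and norms. Here $\rho_H$ is the regular representation. The resulting graded Tambara functors are equivalent to a homotopy category of graded commutative ring spectra built from slices. This range of degrees cannot be enlarged. For any system of groups of virtual representation spheres that is closed under conjugation, restriction and norms, all graded Tambara functors are realizable if and only if each sphere in the system is determined by its dimension.
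\end{abstract}

\maketitle

\section{Introduction and Statements of Results}\label{sec:intro}

Fix a finite group $G$ and a commutative ring $G$-spectrum $E$. The groups $\pi^H_\lambda E$, where $H \subseteq G$ and $\lambda$ is a virtual representation of $H$, are linked by products, restrictions, transfers and norms
\[
 \pi^K_\lambda E \to \pi^H_{\Ind_K^H \lambda} E .
\]
In degree zero this structure is a Tambara functor (\cite{Tam}, \cite{Bru}). Ullman~\cite{Ull} proved that all Tambara functors arise in this way, and that they classify Eilenberg MacLane commutative ring spectra. His theorem has since become the discrete case of an equivalence between connective commutative ring $G$-spectra and space-valued Tambara functors, due to Cnossen, Haugseng, Lenz and Linskens~\cite{CHLL} together with Lenz, Linskens and P\"utzst\"uck~\cite{LLP}.

The structure in the remaining degrees was axiomatized by Angeltveit and Bohmann~\cite{AB} as a \emph{graded Tambara functor}. The results above do not say which of these occur. For the trivial group all of them do, because a graded commutative ring is a commutative differential graded algebra with zero differential. We determine, for every $G$, the gradings for which this remains true.

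Let $\Sph(H)$ be the group of stable equivalence classes of virtual representation spheres of $H$, under smash product. A \emph{grading} $\Gamma$ is a family of subgroups $\Gamma_H \subseteq \Sph(H)$ closed under conjugation, restriction and norms. Call it \emph{regular} if the dimension $\Gamma_H \to \ZZ$ is injective for all $H$. The zero grading is regular. So is the grading $\ZZ\rho$ given by
\[
 (\ZZ\rho)_H = \{ S^{k\rho_H} : k \in \ZZ \},
\]
where $\rho_H$ is the real regular representation. We write $\piG E$ for the homotopy groups of $E$ in the degrees belonging to $\Gamma$. They form a $\Gamma$-graded Tambara functor in the sense of Definition~\ref{def:tambara}, which is the notion of~\cite{AB} with the sign rule included among the axioms.

\begin{thm}\label{thm:introreal}
\textup{[\ref{thm:realize}]} If $\Gamma$ is regular, then every $\Gamma$-graded Tambara functor is $\piG$ of a commutative ring $G$-spectrum, which can be chosen functorially. In particular this holds for $\Gamma = \ZZ\rho$.
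\end{thm}

No connectivity, evenness or finiteness is assumed. The case $\Gamma = 0$ is Ullman's realization theorem. Regularity is also necessary.

\begin{thm}\label{thm:introconverse}
\textup{[\ref{thm:converse}]} If $\Gamma$ is not regular, then some $\Gamma$-graded Tambara functor is not $\piG$ of any commutative ring $G$-spectrum. This applies to every grading strictly larger than $\ZZ\rho$, and hence to the full $RO$-grading when $G$ is nontrivial.
\end{thm}

To prove Theorem~\ref{thm:introreal} we follow Ullman's plan of generators and relations. The new difficulty is that a cell attached in one degree alters the homotopy groups in many others. We separate these effects by working with \emph{weighted rings}, that is, commutative monoids $B = (B_d)_{d \in \ZZ}$ in $\ZZ$-indexed families of $G$-spectra. A sphere of dimension $d$ is placed in weight $d$, and we keep track of the part $\piD B$ of the homotopy in which weight equals dimension. The main calculation, Theorem~\ref{thm:free}, shows that $\piD$ takes free weighted rings to free graded Tambara functors. We then remove all the unwanted homotopy by truncating each $B_d$ to its $d$-slice.

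The same construction classifies maps. In Definition~\ref{def:em} we introduce \emph{$\Gamma$-connective} and \emph{$\Gamma$-Eilenberg MacLane} weighted spectra. For $\Gamma = \ZZ\rho$ the latter are the families in which $B_d$ is a regular $d$-slice and
\[
 \pi_{\lceil d/|K| \rceil} \Phi^K B_d = 0 \quad \text{whenever $|K|$ does not divide $d$.}
\]
For $\Gamma = 0$ they are the Eilenberg MacLane spectra, placed in weight zero.

\begin{thm}
\textup{[\ref{thm:maps}]} Let $\Gamma$ be regular, and let $B$ and $Z$ be weighted rings. If $B$ is $\Gamma$-connective and each $Z_d$ is a $d$-slice, then the space of maps $B \to Z$ is equivalent to the set of maps $\piD B \to \piD Z$ of graded Tambara functors.
\end{thm}

\begin{thm}
\textup{[\ref{thm:equiv}]} If $\Gamma$ is regular, then $\piD$ is an equivalence from the homotopy category of $\Gamma$-Eilenberg MacLane weighted rings to the category of $\Gamma$-graded Tambara functors.
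\end{thm}

Taking $\Gamma = 0$ gives the other two main theorems of~\cite{Ull}. Here are two consequences that involve only ordinary Tambara functors.

\begin{cor}
\textup{[\ref{cor:shear}]} Let $\uR = \bigoplus_{n \in \ZZ} \uR_n$ be a Tambara functor decomposed so that the unit has weight zero, products add weights and $n_K^H$ multiplies weights by $[H:K]$. Then $\bigvee_n \Sigma^{n\CC[G]} H\uR_n$ is a commutative ring $G$-spectrum with the given products and norms.
\end{cor}

\begin{cor}
\textup{[\ref{cor:periodic}]} Every Tambara functor is $\upi_0$ of a commutative ring $G$-spectrum whose underlying ring spectrum is even and $2$-periodic.
\end{cor}

We use the regular form~\cite{UllThesis} of the slice filtration of Hill, Hopkins and Ravenel~\cite{HHR}, through its description by Hill and Yarnall~\cite{HY}. Individual slices were described algebraically by Wilson~\cite{Wil}. Graded objects with norms appear in connection with slices in the motivic work of Bachmann and Hoyois~\cite{BH} and the equivariant work of Carrick~\cite{Car}. Note that the weights are part of the structure in our classification; we do not claim that a realization is unique once they are forgotten. We also do not describe the image of $\piG$ when $\Gamma$ is not regular.

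Section~\ref{sec:tambara} sets up graded Tambara functors. Section~\ref{sec:weighted} treats weighted rings and their truncations, and Section~\ref{sec:free} computes $\piD$ of a free one. The positive results are proved in Section~\ref{sec:main} and the converse in Section~\ref{sec:converse}.

All $G$-spectra are genuine orthogonal $G$-spectra, and $comm_G$ is the category of commutative monoids among them. We write $e$ for the trivial group and $\Phi^K$ for geometric fixed points.

\section{Graded Mackey and Tambara Functors}\label{sec:tambara}

We first recall indexed wedges and smash products from~\cite[\S\S A.3, B.5]{HHR}. A \emph{spectrum over} a finite $G$-set $X$ is a functor $\xi$ from the translation groupoid of $X$ to orthogonal spectra. Its value $\xi_x$ is a spectrum for the stabilizer $G_x$. The homotopy category of spectra over $X$ is the product, over orbit representatives $x$, of the $G_x$-equivariant stable categories. We write $[-,-]_X$ for its morphisms and $E_X$ for the constant object at a $G$-spectrum $E$.

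A map $f : X \to Y$ gives a pullback functor $f^*$ and two functors
\[
 (f_\vee \xi)_y = \bigvee_{f(x)=y} \xi_x, \qquad (f_\wedge \xi)_y = \bigwedge_{f(x)=y} \xi_x .
\]
We use the same symbols for their derived functors. Consider the following diagrams of finite $G$-sets.
\begin{equation}\label{eq:diagrams}
\vcenter{\xymatrix{
 X \times_Z Y \ar[d]_-{p} \ar[r]^-{q} & Y \ar[d]^-{l} \\
 X \ar[r]_-{f} & Z }}
\qquad
\vcenter{\xymatrix{
 Y \times_Z \Pi \ar[d]_-{\epsilon} \ar[rr]^-{g} & & \Pi \ar[d]^-{h} \\
 X \ar[r]_-{i} & Y \ar[r]_-{j} & Z }}
\end{equation}
On the right is Tambara's exponential diagram: $\Pi$ consists of the pairs $(z,s)$ with $s$ a section of $i$ over $j^{-1}(z)$, and $\epsilon$ evaluates $s$. There are canonical isomorphisms
\[
 l^* f_\vee \cong q_\vee p^*, \qquad l^* f_\wedge \cong q_\wedge p^*, \qquad j_\wedge i_\vee \cong h_\vee g_\wedge \epsilon^* ,
\]
and others expressing compatibility with composition. We suppress all of these from the notation.

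The functor $f_\vee$ is left adjoint to $f^*$, with counit the fold map $\nabla_f$. On homotopy categories it is also right adjoint to $f^*$, by the Wirthm\"uller isomorphism. The counit $f^* f_\vee \xi \to \xi$ of this second adjunction is, at $x$, the projection onto the summand $\xi_x$. Denote its unit by $\delta_f$. The endomorphism ring of the sphere $S_Y$ is the Burnside ring $A(Y)$ of finite $G$-sets over $Y$. It acts on every spectrum over $Y$, and the class of $f$ acts as $\nabla_f \delta_f$.

Fix a grading $\Gamma$. A \emph{degree} over $X$ is a spectrum $\xi$ over $X$ such that the class of $\xi_x$ lies in $\Gamma_{G_x}$ for all $x$. The functors $f^*$ and $f_\wedge$ preserve degrees. A degree is invertible, so its endomorphism ring is $A(X)$. Isomorphisms of degrees are always taken in the homotopy category.

\begin{definition}\label{def:tambara}
A \emph{$\Gamma$-graded Mackey functor} $\uM$ assigns an abelian group $\uM(X,\xi)$ to each degree $\xi$ over a finite $G$-set $X$. It has homomorphisms
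\begin{align*}
 \alpha^* &: \uM(X,\xi') \to \uM(X,\xi), \\
 r_f &: \uM(Y,\eta) \to \uM(X,f^*\eta), \\
 t_f &: \uM(X,f^*\eta) \to \uM(Y,\eta)
\end{align*}
for isomorphisms $\alpha : \xi \to \xi'$ and maps $f : X \to Y$, subject to these axioms.
\begin{enumerate}[(i)]
\item Each of the three kinds of map respects identities and composition, and $r_f$ and $t_f$ are natural for isomorphisms of $\eta$.
\item Restriction identifies $\uM(X \amalg Y,\xi)$ with $\uM(X,\xi|_X) \times \uM(Y,\xi|_Y)$.
\item For the pullback in~\eqref{eq:diagrams}, $r_l t_f = t_q r_p$.
\item Let $A(X)$ act on $\uM(X,\xi)$, the class of $f : X' \to X$ acting by $t_f r_f$. If a unit $u \in A(X)$ is viewed as an automorphism of $\xi$, then $u^*$ is the action of $u$.
\end{enumerate}
A \emph{$\Gamma$-graded Tambara functor} is a $\Gamma$-graded Mackey functor $\uR$ with functions
\[
 n_f : \uR(X,\xi) \to \uR(Y,f_\wedge \xi)
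\]
that respect identities and composition, are natural for isomorphisms of $\xi$, and satisfy
\[
 r_l n_f = n_q r_p, \qquad n_j t_i = t_h n_g r_\epsilon
\]
for the diagrams~\eqref{eq:diagrams}. Morphisms are families of homomorphisms commuting with all the operations. The resulting category is $Tamb_\Gamma(G)$.
\end{definition}

The last equation is the distributive law. It is imposed on $\uR(X,i^*\eta)$, where it makes sense because $g_\wedge \epsilon^* i^* \eta \cong h^* j_\wedge \eta$. As usual, transfers along fold maps are sums, and norms along fold maps define products. Axioms (i)--(iii) imply that each $\alpha^*$ is linear over the Burnside ring and that
\begin{equation}\label{eq:frobenius}
 r_f(a \cdot y) = r_f(a) \cdot r_f(y), \qquad t_f(a' \cdot r_f y) = t_f(a') \cdot y .
\end{equation}

\emph{Remark:} The isomorphisms of degrees serve to record signs. Such an isomorphism is determined by its effect on orientations of the spheres $\Phi^K \xi_x$, since the mark homomorphism is injective. For $G = e$ and $\Gamma = \ZZ\rho$ we obtain graded commutative rings, with (iv) supplying the Koszul sign. In~\cite{AB} the degrees are virtual representations, compared by linear isometries. We use their spheres and make the sign rule (iv) an axiom. It holds in the homotopy groups of every spectrum, so any realization theorem must assume it.

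The next statement is the version for our conventions of the main result of~\cite{AB}.

\begin{prop}\label{prop:homotopy}
For a $G$-spectrum $E$, the groups $\piG E(X,\xi) = [\xi,E_X]_X$ form a graded Mackey functor. For $E \in comm_G$ they naturally form a graded Tambara functor.
\end{prop}
\begin{proof}
Let $\mu_f : f_\wedge E_X \to E_Y$ be the multiplication, when there is one. Put
\[
 \alpha^* x = x\alpha, \quad r_f x = f^* x, \quad t_f x = \nabla_f \circ f_\vee x \circ \delta_f, \quad n_f x = \mu_f \circ f_\wedge x .
\]
Folds, projections and multiplications are compatible with composition and pullback at the point-set level. By adjunction, the maps $\delta_f$ are compatible with them in the homotopy category. Together with the description of the $A(X)$-action above, this gives everything except the distributive law.

For $x : i^*\eta \to E_X$ we have
\[
 n_j t_i x = (\mu_j \circ j_\wedge \nabla_i) \circ j_\wedge i_\vee x \circ j_\wedge \delta_i .
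\]
Under $j_\wedge i_\vee \cong h_\vee g_\wedge \epsilon^*$, the first factor becomes $\nabla_h \circ h_\vee \mu_g$ and the second becomes $h_\vee g_\wedge \epsilon^* x$. Projection onto the summand indexed by a section $s$ is the smash product of the projections onto the summands $s(y)$. Hence the adjoint of $j_\wedge \delta_i$ is $g_\wedge \epsilon^*$ applied to the adjoint of $\delta_i$, and so is the identity. Thus the third factor is $\delta_h$, and the composite is $t_h n_g r_\epsilon x$.
\end{proof}

A \emph{polynomial} $F$ from $(T,\zeta)$ to $(X,\xi)$ consists of a diagram
\[
 T \xleftarrow{i} U \xrightarrow{j} V \xrightarrow{k} X
\]
of finite $G$-sets and an isomorphism $\alpha : k^*\xi \to j_\wedge i^* \zeta$. In any graded Tambara functor it defines an operation $F(x) = t_k \alpha^* n_j r_i (x)$.

\begin{lem}\label{lem:poly}
Let $F$ be a polynomial, and let $\omega$ be negation or one of the operations $\beta^*$, $r_f$, $t_f$, $n_f$ defined on its target. There is a polynomial $F'$ such that $\omega(F(x)) = F'(x)$ for all $\uR \in Tamb_\Gamma(G)$ and all $x$. Likewise, the sum of two polynomials with the same source and target is given by a polynomial.
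\end{lem}
\begin{proof}
We have $\beta^* t_k = t_k (k^*\beta)^*$, and by (iv) negation is the case $\beta = -1$. For $t_f$, replace $k$ by $fk$. A restriction can be moved to the right past $t_k$, $\alpha^*$ and $n_j$, using the pullback axioms and naturality. For $n_f$, first rewrite $n_f t_k$ as $t_h n_g r_\epsilon$. Move $r_\epsilon$ to the right as before, then move $n_g$ past the isomorphism and compose the two norms. Sums are obtained by taking disjoint unions of the sets $U$ and of the sets $V$.
\end{proof}

In complex degrees the signs disappear, and examples come from ordinary Tambara functors. A \emph{weight decomposition} of a Tambara functor $\uR$ is a splitting $\uR = \bigoplus_{n \in \ZZ} \uR_n$ of Mackey functors such that
\[
 1 \in \uR_0, \qquad \uR_m \uR_n \subseteq \uR_{m+n}, \qquad n_K^H \uR_n(G/K) \subseteq \uR_{n[H:K]}(G/H).
\]
Let $2\ZZ\rho$ be the grading consisting of the spheres $S^{k\CC[H]}$.

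\begin{prop}\label{prop:even}
Suppose $\Gamma \subseteq 2\ZZ\rho$. A Tambara functor $\uR$ with a weight decomposition determines a $\Gamma$-graded Tambara functor whose value at $(G/H, S^{k\CC[H]})$ is $\uR_{k|H|}(G/H)$, with the operations of $\uR$. For $\Gamma = 0$, the category $Tamb_\Gamma(G)$ is equivalent to the category of Tambara functors.
\end{prop}
\begin{proof}
An \emph{orientation} of a degree $\xi$ will mean a $G$-invariant choice of orientations of the spheres $\Phi^K \xi_x$, for $K \subseteq G_x$, such that each $\xi_x$ has an orientation-preserving $G_x$-equivalence with some $S^{k\CC[G_x]}$. The latter carries its complex orientations. Every degree can be oriented. Two isomorphic oriented degrees are related by exactly one orientation-preserving isomorphism. Any other isomorphism $\alpha$ is this one multiplied by a unique unit $u_\alpha \in A(X)$.

Both $f^*$ and $f_\wedge$ take oriented degrees to oriented degrees, by means of the formula
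\begin{equation}\label{eq:geomnorm}
 \Phi^K (f_\wedge \xi)_y \simeq \bigwedge_{[x] \in f^{-1}(y)/K} \Phi^{K_x} \xi_x .
\end{equation}
The canonical isomorphisms preserve orientations, because on geometric fixed points they permute spheres of even dimension. We may therefore replace the groupoids of degrees by the equivalent groupoids of oriented degrees and all isomorphisms.

To an oriented degree $\xi$ over $X$, assign the subgroup of $\uR(X)$ of elements having weight $\frac12 \dim \xi_x$ on the orbit of each $x$. Use the operations of $\uR$, and let $\alpha^*$ be multiplication by $u_\alpha$. The functor $f_\wedge$ acts on units through the norm of the Burnside Tambara functor $\upi_0 S$. So naturality amounts to the identities
\[
 r_f(ux) = r_f(u) r_f(x), \quad t_f(r_f(u)x) = u\, t_f(x), \quad n_f(ux) = n_f(u) n_f(x),
\]
which hold in $\uR$. The other axioms are immediate. When $\Gamma = 0$ we use the decomposition $\uR = \uR_0$. By (iv), evaluation at the degrees $S_X$ is then an inverse construction.
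\end{proof}

We close this section by explaining the word ``regular''.

\begin{lem}\label{lem:regular}
Let $\Gamma$ be regular, and let $\xi \in \Gamma_H$ have dimension $d$. Then $\dim \Phi^K \xi = d/|K|$ for all $K \subseteq H$. Moreover, if $S^1 \in \Gamma_e$ then $\Gamma = \ZZ\rho$.
\end{lem}
\begin{proof}
The spheres $\xi^{\wedge |H|}$ and $N_e^H \Res_e^H \xi \simeq S^{d\rho_H}$ lie in $\Gamma_H$ and have the same dimension, so they are equivalent. Comparing geometric fixed points proves the first claim. In particular $|H|$ divides $d$. If $S^1 \in \Gamma_e$ then $S^{\rho_H} \in \Gamma_H$, and regularity forces $\xi \simeq S^{(d/|H|)\rho_H}$.
\end{proof}

\section{Weighted Commutative Ring $G$-Spectra}\label{sec:weighted}

\emph{In this section and the next two, $\Gamma$ is regular.} We give orthogonal $G$-spectra the positive complete model structure of~\cite{HHR}. Write
\[
 \Sym W = \bigvee_{n \geq 0} \Sym^n W, \qquad \Sym^n W = W^{\wedge n}/\Sigma_n
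\]
for the free commutative ring spectrum, and $\Sym^+ W$ for the part with $n \geq 1$. Let $E_G\Sigma_n$ be the universal space for the family of subgroups of $G \times \Sigma_n$ that meet $\Sigma_n$ trivially. We rely on three standard facts.
\begin{enumerate}[(C1)]
\item The model structure lifts along $\Sym$ to a cofibrantly generated one on $comm_G$, whose cofibrations are h-cofibrations of spectra.
\item If $W$ is cofibrant, then $(E_G\Sigma_n)_+ \wedge_{\Sigma_n} W^{\wedge n} \to \Sym^n W$ is a weak equivalence.
\item Smashing with a cofibrant commutative ring spectrum preserves weak equivalences. A pushout in $comm_G$ along a cofibration is the derived relative smash product.
\end{enumerate}
See~\cite[\S\S B.6, B.7]{HHR} and~\cite[\S 3]{Ull}. The latter treats (C3) for a larger class of cofibrations.

A \emph{weighted spectrum} is a family $Y = (Y_d)_{d \in \ZZ}$ of $G$-spectra. Weighted spectra have the product model structure and the smash product
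\[
 (Y \wedge Y')_d = \bigvee_{a+b=d} Y_a \wedge Y'_b .
\]
A \emph{weighted ring} is a commutative monoid for this product. The functor $\Tot Y = \bigvee_d Y_d$ is strong symmetric monoidal and preserves colimits, both of spectra and of rings. It preserves weak equivalences. It also detects them, since each component of a map is a retract of its total.

The facts above carry over to the weighted setting. Indeed, the generating cofibrations and acyclic cofibrations are the usual ones placed in a single weight. So $\Tot$ takes relative cell complexes of weighted rings to relative cell complexes of the same kind in $comm_G$. The smallness and acyclicity conditions for lifting the model structure follow, and (C2) and (C3) can be checked after applying $\Tot$. We write $\Map$ for derived mapping spaces.

For a degree $\zeta$ over $T$, taken cofibrant, define the \emph{cell}
\[
 \cell{T,\zeta} = \bigvee_{t \in T} \zeta_t, \qquad \text{with $\zeta_t$ in weight $\dim \zeta_t$.}
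\]
For a weighted spectrum $Y$ put
\[
 \piD Y (T,\zeta) = [\cell{T,\zeta}, Y].
\]
Then $\piD Y$ is a direct summand of the graded Mackey functor $\piG \Tot Y = \bigoplus_d \piG Y_d$. Weights and dimensions both add under smash products. Hence, if $Y$ is a weighted ring, $\piD Y$ is closed under norms and is a graded Tambara functor.

Let $\tau_{\geq d}$ be the class of $G$-spectra generated under homotopy colimits and extensions by the spectra $G_+ \wedge_H S^{m\rho_H}$ with $m|H| \geq d$. By~\cite[Theorem A]{HY}, a $G$-spectrum $E$ lies in $\tau_{\geq d}$ exactly when $\pi_k \Phi^K E = 0$ for all $k$ and $K$ with $k|K| < d$. Also let
\[
 \FF_d = \{ H \subseteq G : \Gamma_H \text{ contains a sphere of dimension } d \}.
\]
This set is closed under conjugation and passage to subgroups.

\begin{definition}\label{def:em}
A weighted spectrum $Y$ is
\begin{enumerate}[(i)]
\item \emph{nonnegative} if $Y_d \in \tau_{\geq d}$ for all $d$;
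\item \emph{positive} if $Y_d \in \tau_{\geq d+1}$ for all $d$;
\item \emph{truncated} if $[Y',Y] = 0$ for every positive $Y'$;
\item \emph{$\Gamma$-connective} if it is nonnegative and $\pi_k \Phi^K Y_d = 0$ whenever $K \notin \FF_d$ and $(k-1)|K| \leq d$;
\item \emph{$\Gamma$-Eilenberg MacLane} if it is $\Gamma$-connective and truncated.
\end{enumerate}
\end{definition}

Thus $Y$ is nonnegative and truncated exactly when each $Y_d$ is a $d$-slice. The following properties are read off from geometric fixed points. The classes (i), (ii) and (iv) are closed under homotopy colimits, extensions and retracts. The suspension of a nonnegative object is positive, and the suspension of a positive object is $\Gamma$-connective. The derived smash product of a nonnegative and a positive object is positive. Cells are $\Gamma$-connective, by Lemma~\ref{lem:regular} and because $\Phi^K$ kills the weight $d$ part of a cell when $K \notin \FF_d$.

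In particular, the space of maps into a truncated object is contractible if the source is positive, and homotopy discrete if the source is nonnegative.

\begin{lem}\label{lem:diagonal}
Let $Y$ be a weighted spectrum.
\begin{enumerate}[(i)]
\item If $Y$ is positive, then $\piD Y = 0$.
\item Suppose $Y$ has an exhaustive filtration by h-cofibrations with quotients $\Sigma^n C_n$, $n \geq 0$, where each $C_n$ is nonnegative. Then $\piD Y$ is the cokernel of the boundary map $\piD C_1 \to \piD C_0$.
\item If $Y$ is nonnegative and truncated, then $\piD Y = \piG \Tot Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\xi \in \Gamma_H$ have dimension $d$, and let $E \in \tau_{\geq d+1}$. By Lemma~\ref{lem:regular}, all geometric fixed points of the $H$-spectrum $\xi^{-1} \wedge E$ are $0$-connected. It is therefore $0$-connected, so $[\xi,E]^H = 0$. This proves (i).

For (ii), let $Y^{(1)}$ be the stage built from $C_0$ and $\Sigma C_1$. The fiber of $Y^{(1)} \to Y$ is positive, so $\piD Y^{(1)} \cong \piD Y$ by (i). Now use the exact sequence
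\[
 \piD C_1 \to \piD C_0 \to \piD Y^{(1)} \to \piD \Sigma C_1 = 0 .
\]

For (iii), we need $[\xi,Y_{d'}]^H = 0$ when $d' \neq d$. For $d' > d$ this was shown in the first paragraph. For $d' < d$ it holds because $Y$ is truncated and $G_+ \wedge_H \xi \in \tau_{\geq d} \subseteq \tau_{\geq d'+1}$.
\end{proof}

Suppose that $Y$ is $\Gamma$-Eilenberg MacLane and that $\xi \in \Gamma_H$ has dimension $d$. Then $\xi^{-1} \wedge Y_d$ is an Eilenberg MacLane $H$-spectrum: its negative homotopy vanishes by Lemma~\ref{lem:diagonal}(i), and its positive homotopy vanishes since $Y$ is truncated. If instead $\FF_d$ is empty, then $Y_d \in \tau_{\geq d+1}$, so $Y_d$ is trivial.

\begin{lem}\label{lem:whitehead}
A map of $\Gamma$-Eilenberg MacLane weighted spectra that induces an isomorphism on $\piD$ is a weak equivalence.
\end{lem}
\begin{proof}
Let $D$ be the cofiber. By the preceding paragraph, the map in weight $d$ is an $H$-equivalence for all $H \in \FF_d$, so $\Phi^H D_d$ is trivial for these $H$. As $D$ is $\Gamma$-connective, it follows that $\Sigma^{-1} D$ is positive. But $\Sigma^{-1} D$ is also truncated, being the fiber of a map of truncated objects. Its identity map is therefore zero.
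\end{proof}

We turn to symmetric powers. Let $T$ be a $G$-set, possibly infinite. Let $W = \bigvee_{t \in T} \zeta_t$ be an indexed wedge of cofibrant virtual representation spheres, with $\zeta_t$ placed in some weight $w(t)$. Let $\OO_n$ be a skeleton of the category of $\Sigma_n$-free orbits of $G \times \Sigma_n$. For $O \in \OO_n$ define
\begin{equation}\label{eq:UV}
 T \xleftarrow{i_O} U_O = O \times_{\Sigma_n} (T^n \times \{1,\dots,n\}) \xrightarrow{j_O} V_O = O \times_{\Sigma_n} T^n,
\end{equation}
where $i_O[o,(t_1,\dots,t_n),a] = t_a$ and $j_O$ is the projection. Put $\nu_O = (j_O)_\wedge i_O^* \zeta$. Distributing the smash power over the wedge gives
\begin{equation}\label{eq:orbitpower}
 O_+ \wedge_{\Sigma_n} W^{\wedge n} \cong \bigvee_{v \in V_O} (\nu_O)_v ,
\end{equation}
where the summand $v$ has weight $\sum_{j_O(u)=v} w(i_O u)$.

\begin{lem}\label{lem:sym}
Let $W$ be as above. If $W$ is a wedge of cells, then $\Sym W$ is $\Gamma$-connective. If $W$ is positive, then so is $\Sym^+ W$.
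\end{lem}
\begin{proof}
By (C2) and the skeletal filtration of $E_G\Sigma_n$, it suffices to consider the spectra~\eqref{eq:orbitpower}. In the first case these are wedges of cells. In the second, let $n \geq 1$ and $K \subseteq G_v$. By~\eqref{eq:geomnorm},
\[
 \dim \Phi^K (\nu_O)_v = \sum_{[u]} \dim \Phi^{K_u} \zeta_{i_O u} > \sum_{[u]} \frac{w(i_O u)}{|K_u|} = \frac{1}{|K|} \sum_{j_O(u)=v} w(i_O u),
\]
where $[u]$ runs over the nonempty set $j_O^{-1}(v)/K$. This is the condition for positivity.
\end{proof}

Let $B$ be a cofibrant weighted ring and $W \to B$ a map from a cofibrant weighted spectrum. Writing $CW$ for the cone, put
\[
 B/\!/W = B \wedge_{\Sym W} \Sym(CW).
\]
This is a homotopy pushout. So for a weighted ring $Z$ there is a homotopy fiber sequence, over the zero map,
\begin{equation}\label{eq:fiber}
 \Map(B/\!/W, Z) \to \Map(B,Z) \to \Map(W,Z).
\end{equation}
The first two terms are spaces of ring maps and the last is a space of maps of weighted spectra. By (C3), $B/\!/W$ is equivalent under $B$ to the realization of the bar construction $[n] \mapsto B \wedge (\Sym W)^{\wedge n}$, formed using the augmentation $\Sym W \to S$. The degeneracies are inclusions of wedge summands, and the skeletal filtration has quotients
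\begin{equation}\label{eq:bar}
 \Sigma^n B \wedge (\Sym^+ W)^{\wedge n}, \qquad n \geq 0.
\end{equation}
These smash products are derived, again by (C3).

\begin{prop}\label{prop:post}
For a nonnegative cofibrant weighted ring $B$ there is a natural map of weighted rings $B \to \Post B$ with truncated target and positive fiber. It induces an isomorphism on $\piD$, and a weak equivalence $\Map(\Post B,Z) \to \Map(B,Z)$ for every truncated weighted ring $Z$. If $B$ is $\Gamma$-connective, then $\Post B$ is $\Gamma$-Eilenberg MacLane.
\end{prop}
\begin{proof}
Choose cofibrant models of the weighted spectra
\[
 \Sigma^k G_+ \wedge_H S^{m\rho_H} \text{ in weight } d, \qquad k \geq 0, \quad m|H| > d .
\]
These are compact and positive, and an object is truncated exactly when all maps from them to it vanish in the homotopy category. Use functorial fibrant replacements by acyclic cofibrations. Let $B^0$ be the fibrant replacement of $B$. Given $B^s$, let $W^s \to B^s$ be the wedge of all point-set maps from the chosen models, and let $B^{s+1}$ be the fibrant replacement of $B^s/\!/W^s$. Put $\Post B = \colim_s B^s$. By (C1) this is a homotopy colimit both of rings and of spectra. It is truncated by compactness.

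If $B^s$ is nonnegative, then~\eqref{eq:bar} and Lemma~\ref{lem:sym} show that the fiber of $B^s \to B^{s+1}$ is positive. Hence $B^{s+1}$ is nonnegative too. By induction and passage to the colimit, the fiber of $B \to \Post B$ is positive. The claim about $\piD$ now follows from Lemma~\ref{lem:diagonal}(i). The claim about mapping spaces follows from~\eqref{eq:fiber}, as $\Map(W^s,Z)$ is contractible. The last claim holds because the cofiber of $B \to \Post B$ is the suspension of a positive object.
\end{proof}

\section{The Free Weighted Ring on a Cell}\label{sec:free}

The inclusion of a cell $\cell{T,\zeta}$ in its free weighted ring is an element $\theta$ of $(\piD \Sym \cell{T,\zeta})(T,\zeta)$. This section is devoted to the following graded form of~\cite[Theorem 4.3]{Ull}.

\begin{thm}\label{thm:free}
Let $W = \bigvee_a \cell{T_a,\zeta_a}$ be a wedge of cells, and let $\uR \in Tamb_\Gamma(G)$. Evaluation at the elements $\theta_a$ is a bijection
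\[
 \Hom_{Tamb_\Gamma(G)}(\piD \Sym W, \uR) \to \prod_a \uR(T_a,\zeta_a).
\]
\end{thm}

We start with the additive statement. It depends on both regularity and the sign rule.

\begin{lem}\label{lem:yoneda}
Let $\iota \in (\piD \cell{V,\nu})(V,\nu)$ be the identity map. For each graded Mackey functor $\uM$ and each $m \in \uM(V,\nu)$, there is a unique map $\piD \cell{V,\nu} \to \uM$ taking $\iota$ to $m$. Moreover, $\iota$ generates $\piD \cell{V,\nu}$.
\end{lem}
\begin{proof}
Splitting $V$ into orbits, we may suppose that $\nu$ has constant dimension $d$. The Mackey operations preserve dimension, and $\piD \cell{V,\nu}$ vanishes in other dimensions. So we need only consider degrees $(X,\xi)$ of constant dimension $d$.

Let $p$ and $q$ be the projections of $X \times V$ to $X$ and $V$. Since $\Gamma$ is regular, there is an isomorphism $\beta : p^*\xi \to q^*\nu$. For $a \in A(X \times V)$ define
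\[
 \Theta_m(a,\beta) = t_p(a \cdot \beta^* r_q m) \in \uM(X,\xi).
\]
This is additive in $a$. The axioms and~\eqref{eq:frobenius} give
\begin{align*}
 \Theta_m(a,u\beta) &= \Theta_m(au,\beta), \\
 \alpha^* \Theta_m(a,\beta) &= \Theta_m(a,\beta \circ p^*\alpha), \\
 r_f \Theta_m(a,\beta) &= \Theta_m(r_{f \times 1} a, (f \times 1)^*\beta), \\
 t_f \Theta_m(a',(f \times 1)^*\beta) &= \Theta_m(t_{f \times 1} a', \beta)
\end{align*}
for units $u$, isomorphisms $\alpha : \xi' \to \xi$, maps $f : X' \to X$ and elements $a' \in A(X' \times V)$.

In the case $m = \iota$, the element $\Theta_\iota(a,\beta)$ is the image of $a\beta$ under the adjunction isomorphism
\[
 [p^*\xi, q^*\nu]_{X \times V} \cong [\xi, p_\vee q^*\nu]_X = (\piD \cell{V,\nu})(X,\xi).
\]
The group on the left is the free $A(X \times V)$-module on $\beta$. Therefore $\Theta_\iota(-,\beta)$ is bijective, which proves generation and uniqueness. Send $\Theta_\iota(a,\beta)$ to $\Theta_m(a,\beta)$. The first identity shows that this does not depend on $\beta$, and the other three show that it is a map of graded Mackey functors.

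Finally, take $(X,\xi) = (V,\nu)$ and let $D : V \to V \times V$ be the diagonal. Then $D^*\beta$ is a unit $u \in A(V)$. For $a = t_D(u^{-1})$ we get $\Theta_m(a,\beta) = u^{-1} \cdot u^* m = m$, and likewise for $\iota$. So our map takes $\iota$ to $m$.
\end{proof}

Now let $W = \cell{T,\zeta}$ and use the notation of~\eqref{eq:UV}. A map $O \to O'$ in $\OO_n$ induces a map $V_O \to V_{O'}$, along which $U_{O'}$ pulls back to $U_O$ compatibly with the maps to $T$. It thus induces a map of cells $\cell{V_O,\nu_O} \to \cell{V_{O'},\nu_{O'}}$, which takes the identity element $\iota_O$ to the restriction of $\iota_{O'}$. The following colimit formula is modeled on the one in~\cite[\S 4]{Ull}.

\begin{lem}\label{lem:colim}
There is an isomorphism of graded Mackey functors
\[
 \colim_{O \in \OO_n} \piD \cell{V_O,\nu_O} \cong \piD \Sym^n W
\]
that takes $\iota_O$ to $n_{j_O} r_{i_O} \theta$.
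\end{lem}
\begin{proof}
As a model for $E_G\Sigma_n$, take the bar construction for the homotopy colimit of the orbits $O \in \OO_n$. It has a cell $O_0 \times \Delta^k$ for each chain $O_0 \to \cdots \to O_k$ of nonidentity maps. By (C2) and~\eqref{eq:orbitpower}, $\Sym^n W$ is equivalent to a filtered object whose $k$th quotient is the wedge, over these chains, of $\Sigma^k \cell{V_{O_0},\nu_{O_0}}$. Lemma~\ref{lem:diagonal}(ii) applies. On the summand for $O_0 \to O_1$, the boundary is the difference between the induced map and the identity. Its cokernel is the stated colimit.

The map from~\eqref{eq:orbitpower} to $\Sym^n W$ collapses $O$ to a point. On the summand $\zeta_{t_1} \wedge \cdots \wedge \zeta_{t_n}$ it is therefore the product in $\Sym W$ of the inclusions of the $\zeta_{t_a}$. This is the definition of $n_{j_O} r_{i_O} \theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
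The ring $\Sym W$ is the filtered union of its wedge summands $\Sym W'$, for $W'$ a finite subwedge. Since cells are compact, we may assume that $W = \cell{T,\zeta}$ is a single cell. By Lemmas~\ref{lem:yoneda} and~\ref{lem:colim}, the elements $n_{j_O} r_{i_O} \theta$ generate $\piD \Sym W$ as a graded Mackey functor. By Lemma~\ref{lem:poly}, every element is then $F(\theta)$ for some polynomial $F$. So a map out of $\piD \Sym W$ is determined by its value on $\theta$.

Conversely, let $x \in \uR(T,\zeta)$. By the pullback axiom for norms, the elements $n_{j_O} r_{i_O} x$ are compatible under restriction along the maps $V_O \to V_{O'}$. Lemmas~\ref{lem:yoneda} and~\ref{lem:colim} give a map of graded Mackey functors $\phi : \piD \Sym W \to \uR$ with
\[
 \phi(n_{j_O} r_{i_O} \theta) = n_{j_O} r_{i_O} x
\]
for all $n \geq 0$ and all $O \in \OO_n$.

We claim that $\phi(n_j r_i \theta) = n_j r_i x$ for every diagram $T \xleftarrow{i} U \xrightarrow{j} V$. It is enough to check this when $V$ is an orbit. Let $n$ be the size of the fibers of $j$. The pairs $(v,b)$, where $v \in V$ and $b : \{1,\dots,n\} \to j^{-1}(v)$ is a bijection, form a $\Sigma_n$-free orbit $O$ of $G \times \Sigma_n$. The formulas
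\[
 v \mapsto [(v,b), ib], \qquad b(a) \mapsto [(v,b), ib, a]
\]
do not depend on $b$ and define $G$-maps $V \to V_O$ and $U \to U_O$. These exhibit $U$ as the pullback of $U_O$, compatibly with the maps to $T$. Thus $n_j r_i$ is $n_{j_O} r_{i_O}$ followed by a restriction, which proves the claim.

It follows that $\phi(F(\theta)) = F(x)$ for every polynomial $F$. In particular $\phi(\theta) = x$. Given a norm $n_f$, choose $F'$ as in Lemma~\ref{lem:poly}. Then
\[
 \phi(n_f F(\theta)) = \phi(F'(\theta)) = F'(x) = n_f F(x) = n_f \phi(F(\theta)),
\]
so $\phi$ is a map of graded Tambara functors.
\end{proof}

\section{The Main Theorems}\label{sec:main}

We continue to assume that $\Gamma$ is regular.

\begin{thm}\label{thm:realize}
There is a functor $\HH$ from $Tamb_\Gamma(G)$ to $\Gamma$-Eilenberg MacLane weighted rings, with natural isomorphisms
\[
 \uR \cong \piD \HH(\uR) = \piG \Tot \HH(\uR).
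\]
In particular, every $\Gamma$-graded Tambara functor is $\piG$ of a commutative ring $G$-spectrum.
\end{thm}
\begin{proof}
Fix one cofibrant model of the cell $\cell{G/H,\xi}$ for each $H$ and each $\xi \in \Gamma_H$. Let $W_0$ have one copy of this cell for each element of $\uR(G/H,\xi)$, and let $B$ be the fibrant replacement of $\Sym W_0$. Theorem~\ref{thm:free} gives a surjection of graded Tambara functors
\[
 \psi : \piD B \to \uR .
\]
Let $W_1 \to B$ be the wedge of all point-set maps from our chosen cells whose classes lie in the kernel of $\psi$. Put $B' = B/\!/W_1$.

By (C3), $B \wedge (\Sym W_1)^{\wedge n}$ is equivalent to the free weighted ring on a wedge of cells. It is $\Gamma$-connective by Lemma~\ref{lem:sym}, and so is its retract $B \wedge (\Sym^+ W_1)^{\wedge n}$. Hence $B'$ is $\Gamma$-connective, by~\eqref{eq:bar}. By Lemma~\ref{lem:diagonal}(ii), the map $\piD B \to \piD B'$ is surjective, and its kernel is the image of the difference of the two face maps
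\[
 \piD (B \wedge \Sym W_1) \rightrightarrows \piD B .
\]
The face maps are maps of graded Tambara functors, and their source is $\piD \Sym(W_0 \vee W_1)$. They agree on the generators from $W_0$. On a generator from $W_1$, one gives zero and the other gives the corresponding element of $\ker \psi$. By Theorem~\ref{thm:free} they become equal after composition with $\psi$. So the kernel of $\piD B \to \piD B'$ lies in $\ker \psi$, and it contains $\ker \psi$ by the choice of $W_1$. The two quotients $\piD B'$ and $\uR$ of $\piD B$ are therefore isomorphic as graded Tambara functors.

Set $\HH(\uR) = \Post B'$. Each step is functorial in $\uR$. Proposition~\ref{prop:post} and Lemma~\ref{lem:diagonal}(iii) finish the proof.
\end{proof}

\begin{thm}\label{thm:maps}
Let $C$ and $Z$ be weighted rings, with $C$ $\Gamma$-connective and $Z$ truncated. Then
\[
 \Map(C,Z) \to \Hom_{Tamb_\Gamma(G)}(\piD C, \piD Z)
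\]
is a weak equivalence, where the target is discrete.
\end{thm}
\begin{proof}
First let $C = \HH(\uR)$, and keep the notation of the last proof. By Proposition~\ref{prop:post} and~\eqref{eq:fiber}, $\Map(C,Z)$ is the homotopy fiber of
\[
 \Map(W_0,Z) \simeq \Map(B,Z) \to \Map(W_1,Z).
\]
Both spaces are homotopy discrete, since $Z$ is truncated. Theorem~\ref{thm:free} identifies the components of the first with the maps $\piD B \to \piD Z$. The fiber consists of those maps that kill $\ker \psi$, and these are the maps $\uR \to \piD Z$.

In general, we may take $C$ cofibrant. The case just proved gives a map $\HH(\piD C) \to \Post C$ in the homotopy category that induces the canonical isomorphism on $\piD$. It is an equivalence by Lemma~\ref{lem:whitehead}. So the theorem holds for $\Post C$, and hence for $C$ by Proposition~\ref{prop:post}.
\end{proof}

Theorem~\ref{thm:realize} gives essential surjectivity in the next statement, and Theorem~\ref{thm:maps} gives the rest.

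\begin{thm}\label{thm:equiv}
The functor $\piD$ is an equivalence from the homotopy category of $\Gamma$-Eilenberg MacLane weighted rings to $Tamb_\Gamma(G)$. The mapping spaces between such weighted rings are homotopy discrete.
\end{thm}

Since the target in Theorem~\ref{thm:maps} need not be $\Gamma$-connective, we also obtain a statement about arbitrary slices.

\begin{cor}
On the homotopy category of weighted rings $Z$ such that each $Z_d$ is a $d$-slice, the functor $\piD$ has the fully faithful left adjoint $\HH$.
\end{cor}

We now apply Theorem~\ref{thm:realize} to the examples of Proposition~\ref{prop:even}.

\begin{cor}\label{cor:shear}
Let $\uR = \bigoplus_n \uR_n$ be a Tambara functor with a weight decomposition. There is a commutative ring $G$-spectrum
\[
 E \simeq \bigvee_{n \in \ZZ} \Sigma^{n\CC[G]} H\uR_n
\]
such that the products and norms on $\upi_{n\CC[G]} E \cong \uR_n$ are those of $\uR$.
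\end{cor}
\begin{proof}
Let $\Gamma_H$ consist of the restrictions of the spheres $S^{n\CC[G]}$. This is a grading contained in $2\ZZ\rho$, so it is regular. Multiply all weights of $\uR$ by $|G|$, and apply Proposition~\ref{prop:even} and Theorem~\ref{thm:realize}. The family $\FF_d$ contains $G$ if $2|G|$ divides $d$, and is empty otherwise. The paragraph before Lemma~\ref{lem:whitehead} then identifies the weight $2n|G|$ part with $\Sigma^{n\CC[G]} H\uR_n$ and shows that the other parts vanish.
\end{proof}

\begin{cor}\label{cor:periodic}
For every Tambara functor $\uR$ there is $E \in comm_G$ with $\upi_0 E \cong \uR$ and $\pi^e_* E \cong \uR(G/e)[\beta^{\pm 1}]$, where $|\beta| = 2$.
\end{cor}
\begin{proof}
Realize $\uR$ by a commutative ring spectrum $H\uR$. The group ring $H\uR \wedge \ZZ_+$ has $\upi_0 = \bigoplus_n \uR\beta^n$, and this is a weight decomposition. Apply Proposition~\ref{prop:even} and Theorem~\ref{thm:realize} with $\Gamma = 2\ZZ\rho$. The odd weights of the resulting weighted ring are trivial. In weight $2n$, the underlying spectrum has the single homotopy group $\uR(G/e)\beta^n$, in degree $2n$.
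\end{proof}

\section{Regular vs Arbitrary Gradings}\label{sec:converse}

Now let $\Gamma$ be any grading. We shall construct graded Tambara functors whose nonzero degrees contain nothing but sums of transfers. When $\Gamma$ is not regular, a ring spectrum with the same degree zero part turns out to have further elements.

\begin{lem}\label{lem:small}
Let $\underline{B}$ be a Tambara functor. There is $\uR \in Tamb_\Gamma(G)$ with degree zero part $\underline{B}$ such that, for every $H$ and every nontrivial $\xi \in \Gamma_H$, the group $\uR(G/H,\xi)$ is generated by transfers from proper subgroups of $H$.
\end{lem}
\begin{proof}
Choose $E \in comm_G$ with $\upi_0 E \cong \underline{B}$. Let $\uR \subseteq \piG E$ consist of the elements $F(y)$, where $y \in \underline{B}(T)$ for some $T$ and $F$ is a polynomial with source $(T,S_T)$. Any two such elements $y$ are restrictions of a single one over a disjoint union. So Lemma~\ref{lem:poly} shows that $\uR$ is a graded Tambara functor. Its degree zero part is $\underline{B}$.

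A polynomial from $(T,S_T)$ to $(G/H,\xi)$ includes an isomorphism $k^*\xi \cong S_V$. If $\xi$ is nontrivial, no orbit of $V$ can map isomorphically to $G/H$. Thus $F(y)$ is a sum of proper transfers.
\end{proof}

We will take $\underline{B}$ to be the ghost ring of the Burnside functor, with coefficients in a field $\Bbbk$. Explicitly, let $\underline{B}_\Bbbk(X)$ be the ring of $G$-invariant $\Bbbk$-valued functions on the set of pairs $(x,K)$ with $x \in X$ and $K \subseteq G_x$. For $f : X \to Y$ put
\begin{align*}
 (r_f \varphi)(x,K) &= \varphi(f(x),K), \\
 (t_f \varphi)(y,K) &= \sum_{x \in f^{-1}(y)^K} \varphi(x,K), \\
 (n_f \varphi)(y,K) &= \prod_{[x] \in f^{-1}(y)/K} \varphi(x,K_x).
\end{align*}
These formulas respect composition and pullback. To see the distributive law, expand the product of sums $(n_j t_i \varphi)(z,K)$. Its terms correspond to the $K$-equivariant sections of $i$ over $j^{-1}(z)$, and their sum is $(t_h n_g r_\epsilon \varphi)(z,K)$. The unit map from the Burnside functor to $\underline{B}_\Bbbk$ is given by marks.

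We need a standard splitting. Suppose that $H = P \times Q$, where $P$ and $Q$ have coprime orders. We regard $\Phi^Q$ as a functor from $H$-spectra to $P$-spectra.

\begin{lem}\label{lem:split}
Let $Y$ be an $H$-spectrum on which $|Q|$ is invertible.
\begin{enumerate}[(i)]
\item If $\pi_0^H Y$ is generated by proper transfers, then so is $\pi_0^P \Phi^Q Y$.
\item If $Y$ is the restriction of $E \in comm_G$ and $\upi_0 E \cong \underline{B}_\Bbbk$, then the ring $\pi_0^e \Phi^Q Y$ is $\Bbbk$.
\end{enumerate}
\end{lem}
\begin{proof}
After inverting $|Q|$, the Burnside ring of $Q$ contains an idempotent with mark $1$ at $Q$ and $0$ at all proper subgroups. Let $\varepsilon$ be its inflation to $H$. As the orders are coprime, $\varepsilon$ has mark $1$ exactly at the subgroups containing $Q$. Comparing geometric fixed points gives $\varepsilon Y \simeq \tilde{E}\FF \wedge Y$, where $\FF$ is the family of subgroups not containing $Q$. Hence
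\[
 \pi_0^{P'} \Phi^Q Y \cong \varepsilon\, \pi_0^{P' \times Q} Y \qquad (P' \subseteq P),
\]
compatibly with transfers. Since $\varepsilon$ kills transfers from members of $\FF$, this proves (i). For (ii), $\varepsilon \underline{B}_\Bbbk(G/Q)$ consists of the functions supported on the orbit of the pair $(Q,Q)$.
\end{proof}

The next lemma produces classes that every commutative ring spectrum of characteristic $p$ must have. It uses the theorem of Hopkins and Mahowald that the free $E_2$-ring with $p = 0$ is $H\Fp$ (see~\cite[\S 4.3]{MNN}).

\begin{lem}\label{lem:orient}
Let $E$ be a commutative ring $H$-spectrum with $p = 0$ in $\pi_0^H E$, where $p$ is prime. Let $K$ be a normal subgroup of index $n$, and put $\omega = \CC^n - \CC[H/K]$. There is a class $u \in \pi^H_\omega E$ whose restriction to $K$ is $1 \in \pi_0^K E$.
\end{lem}
\begin{proof}
The $E_\infty$-ring $E^H$ receives a ring map from $H\Fp$. By adjunction, $E$ receives a ring map from the inflation of $H\Fp$. Let $H$ act trivially on the based space $\CC P^n$. The standard generator of its mod $p$ cohomology and its fundamental class give stable $H$-maps
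\[
 x : \CC P^n \to S^{\CC} \wedge E, \qquad b : S^{\CC^n} \to \CC P^n \wedge E,
\]
with Kronecker pairing $\langle x^n, b \rangle = 1$. Using the diagonal, the $H/K$-indexed smash power of $x$ and the multiplication of $E$, form
\[
 N(x) : \CC P^n \to (\CC P^n)^{\wedge H/K} \to S^{\CC[H/K]} \wedge E^{\wedge H/K} \to S^{\CC[H/K]} \wedge E .
\]
Since $K$ acts trivially on $H/K$, the restriction of $N(x)$ to $K$ is $x^n$. Take $u = \langle N(x), b \rangle$.
\end{proof}

\begin{thm}\label{thm:converse}
If $\Gamma$ is not regular, then some $\Gamma$-graded Tambara functor is not isomorphic to $\piG E$ for any $E \in comm_G$.
\end{thm}
\begin{proof}
Choose $H$ minimal such that $\Gamma_H$ contains a nontrivial sphere $S^\lambda$ of dimension zero. Then $H \neq e$. By minimality $S^\lambda$ is trivial on every proper subgroup, so
\begin{equation}\label{eq:proper}
 \dim \lambda^K = 0 \quad \text{for all } K \subsetneq H .
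\end{equation}
Put $m = \dim \lambda^H$. Replacing $\lambda$ by $-\lambda$ if necessary, we may assume $m \geq 0$. For a field $\Bbbk$, let $\uR_\Bbbk$ be the graded Tambara functor obtained from $\underline{B}_\Bbbk$ by Lemma~\ref{lem:small}. If $E$ realizes $\uR_\Bbbk$, then all homotopy groups of $E$ are $\Bbbk$-vector spaces. We regard $E$ as an $H$-spectrum below.

\emph{Case 1: $m = 0$.} Suppose that $E$ realizes $\uR_\QQ$. Apply Lemma~\ref{lem:split} with $Q = H$ and $P = e$. Part (i), applied to $S^{-\lambda} \wedge E$, gives $\pi_0 \Phi^H(S^{-\lambda} \wedge E) = 0$. Part (ii) gives $\pi_0 \Phi^H E = \QQ$. These groups are isomorphic because $m = 0$, a contradiction.

\emph{Case 2: $m > 0$.} We first show that $H$ is cyclic. Otherwise~\eqref{eq:proper} says that the character of $\lambda$ sums to zero over every cyclic subgroup. By induction on the order, it sums to zero over the generators of each cyclic subgroup. It then sums to zero over $H$, which gives $m = 0$.

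Choose a prime $p$ dividing $|H|$, and write $H = P \times Q$ with $P$ the Sylow $p$-subgroup. Let $K \supseteq Q$ be the subgroup of index $p$, and put $\omega = \CC^p - \CC[H/K]$. The virtual $P$-representations
\[
 (2p-2)\lambda^Q \qquad \text{and} \qquad m\omega
\]
are complex. They have the same fixed point dimensions, namely $(2p-2)m$ at $P$ and zero at every proper subgroup.

It follows that their spheres are $p$-locally equivalent. Indeed, for a cyclic group the fixed point dimensions determine the signed number of irreducible constituents with each kernel. Two characters of $P$ with the same kernel have the form $\chi$ and $\chi^a$, with $a > 0$ prime to $p$. The map $z \mapsto z^a$ from $S^\chi$ to $S^{\chi^a}$ has degree $a$ or $1$ on each fixed sphere, so it is a $p$-local equivalence.

Suppose now that $E$ realizes $\uR_{\Fp}$. Then $E$ is $p$-local, so
\[
 \Phi^Q(S^{-(2p-2)\lambda} \wedge E) \simeq S^{-m\omega} \wedge \Phi^Q E .
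\]
Let $\uM$ be $\upi_0$ of this $P$-spectrum. The sphere $S^{(2p-2)\lambda}$ is a nontrivial element of $\Gamma_H$, as $m > 0$. By Lemma~\ref{lem:split}, $\uM(P/P)$ is generated by proper transfers and $\uM(P/e) \cong \Fp$. The $p$-group $P$ can only act trivially on $\Fp$. So for $P' \subsetneq P$ the double coset formula gives
\[
 r^P_e t^P_{P'} y = [P:P'] \, r^{P'}_e y = 0 .
\]
Hence the restriction $\uM(P/P) \to \uM(P/e)$ is zero. On the other hand, let $u$ be the class of Lemma~\ref{lem:orient}. Since $Q \subseteq K$, the element $\Phi^Q(u^m) \in \uM(P/P)$ restricts to $1 \in \Fp$. This is again a contradiction.
\end{proof}

Theorems~\ref{thm:realize} and~\ref{thm:converse}, with Lemma~\ref{lem:regular}, give the full classification.

\begin{cor}
The functor $\piG : comm_G \to Tamb_\Gamma(G)$ is essentially surjective if and only if $\Gamma$ is regular. Among the gradings that include all the underlying homotopy groups $\pi^e_n$, the only one with this property is $\ZZ\rho$.
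\end{cor}

\end{document}
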